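\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Co}{\mathbb C}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hull}{\operatorname{hull}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}

\begin{document}

\title[Stable Rank of Algebras of Holomorphic Functions]{On the Bass Stable Rank of Algebras of Holomorphic Functions on Arbitrary Complex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for any complex space $(X,\mathcal O_X)$ every closed unital subalgebra $A$ of $\Gamma(X,\mathcal O_X)$ has Bass stable rank $\lfloor r/2\rfloor+1$, where $r$ is the maximal rank of a holomorphic map with components in $A$. This removes the Stein hypothesis from a theorem of Brudnyi. The main step is a vanishing theorem of Andreotti--Frankel type for polynomially convex compact sets with pluripolar linear projections.
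\end{abstract}

\maketitle

\section{Formulation of Main Results}

\subsection{}
Let $A$ be a commutative unital ring. For $a,b\in A^n$ we write $\langle b,a\rangle:=\sum_i b_ia_i$, and we let $U_n(A)$ be the set of {\em unimodular} tuples, that is, of those $a\in A^n$ for which the equation $\langle b,a\rangle=1$ is solvable. A tuple $(f,g)\in U_{n+1}(A)$, where $f\in A^n$ and $g\in A$, is {\em reducible} if $f+tg\in U_n(A)$ for some $t\in A^n$. The {\em stable rank} $\sr(A)$ of Bass \cite{Ba} is the smallest $n\ge 1$ for which all tuples in $U_{n+1}(A)$ are reducible, and is $\infty$ if there is no such $n$.

Corach and Su\'arez determined this invariant for algebras of holomorphic functions of one variable \cite{CS1} and for the polydisc algebra \cite{CS3}. Brudnyi \cite{Br} proved that
\begin{equation}\label{stein}
\sr(\Gamma(X,\mathcal O_X))=\left\lfloor \tfrac12\dim X\right\rfloor+1
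\end{equation}
for every finite-dimensional {\em Stein} space $X$. His proof uses Cartan's Theorem B, the Oka principle on $X$, and Hamm's theorem \cite{Ha} on the homotopy type of $X$. None of these is available on a general complex space. Nor can one always pass to a Stein envelope: there are holomorphically separable manifolds whose function algebras are not Stein algebras, see, e.g., \cite{Su}. In this paper we find the stable rank with no assumption on $X$, and for all closed subalgebras of $\Gamma(X,\mathcal O_X)$ at once.

As usual, complex spaces are nonempty, Hausdorff and second countable. They need not be reduced, connected or finite-dimensional. The algebra $\Gamma(X,\mathcal O_X)$ carries its canonical Fr\'echet topology \cite{GR}, which for reduced $X$ is that of compact convergence. A tuple $a$ of $k$ sections induces a holomorphic map $\hat a:X\to\Co^k$. We define the {\em rank} of a unital subalgebra $A\subset\Gamma(X,\mathcal O_X)$ by
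\[
\rk(A):=\sup\{k\ge 0\,:\, \hat a(X)\text{ has an interior point in }\Co^k\text{ for some }a\in A^k\}.
\]
If $X$ is a manifold, this is the maximal rank of the differential of a map with components in $A$.

\begin{Th}\label{main}
Let $(X,\mathcal O_X)$ be a complex space and $A$ a closed unital subalgebra of $\Gamma(X,\mathcal O_X)$. Then
\[
\sr(A)=\left\lfloor \tfrac12\rk(A)\right\rfloor+1 .
\]
In particular, $\sr(A)=\infty$ if and only if $\rk(A)=\infty$.
\end{Th}

For Stein $X$ the rank of $\Gamma(X,\mathcal O_X)$ is $\dim X$, so the theorem contains \eqref{stein}.

\begin{R}
(1) The theorem applies, for instance, to the invariants of any group of automorphisms of $X$ and to the holomorphic first integrals of any foliation. Even on $\Co^2$ a closed subalgebra need not be a Stein algebra. An example is $\Co+z_1\mathcal O(\Co^2)$, whose cotangent space at the maximal ideal $z_1\mathcal O(\Co^2)$ is infinite-dimensional.

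(2) Closedness cannot be omitted: $\Co[z]\subset\mathcal O(\Co)$ has rank $1$ and stable rank $2$.
\end{R}

\subsection{}
The upper bound in Theorem \ref{main} is a case of the following result. By a {\em Fr\'echet algebra} we mean a complete commutative unital complex algebra whose topology is given by a sequence of submultiplicative seminorms. We denote by $M(A)$ the set of its continuous characters and regard a tuple $a\in A^k$ as a map $M(A)\to\Co^k$.

\begin{Th}\label{frechet}
Let $A$ be a Fr\'echet algebra and $r\ge0$ an integer. Suppose that $A$ has a dense subalgebra $\mathcal D$ such that $a(M(A))$ is pluripolar in $\Co^{r+1}$ for every $a\in\mathcal D^{r+1}$. Then $\sr(A)\le\lfloor r/2\rfloor+1$.
\end{Th}

The hypothesis holds if $A$ is topologically generated by $r$ elements, since any $r+1$ polynomials in $r$ variables are algebraically dependent. Thus Theorem \ref{frechet} also contains the upper bound for the polydisc algebra found in \cite{CS3}.

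We do not put any analytic structure on $M(A)$. The role of Hamm's theorem is taken over by the next result. Call a set $E\subset\Co^N$ {\em $r$-polar} if $\pi(E)$ is pluripolar for every complex linear map $\pi:\Co^N\to\Co^{r+1}$. For $r\ge N$ every set is $r$-polar.

\begin{Th}\label{vanish}
Let $L\subset Y$ be polynomially convex compact subsets of $\Co^N$. If $Y$ is $r$-polar, then the \v Cech cohomology groups $H^k(Y,L;G)$ vanish for all $k>r$ and all abelian groups $G$.
\end{Th}

For $r=N$, and for pairs lying in an $r$-dimensional analytic subset of $\Co^N$, this is a known form of the theorems of Andreotti--Frankel \cite{AF}, Andreotti--Narasimhan \cite{AN} and Hamm \cite{Ha}; see \cite[Prop.\,2.2]{Be}. The proofs in those cases rest on (stratified) Morse theory. An $r$-polar set, in contrast, need not admit any stratification.

Several ideas in our proofs come from earlier work. That the hull of the union of a pluripolar set and a polynomially convex set is pluripolar outside the latter (Lemma \ref{polar}(1)) was used by Shcherbina \cite{Sh} to prove that pluripolar graphs are holomorphic. We combine it with a descending induction on the degree and with Grauert's method of bumps. The translation of reducibility into an extension problem for maps to $\Co^n\setminus\{0\}$ follows \cite{CS2}, \cite{CS3} and \cite{Br}. The irreducible tuples giving the lower bound are those of \cite{CS3} and \cite{Br}.

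\subsection{}
We record some consequences. The {\em topological stable rank} ${\rm tsr}(A)$ of Rieffel \cite{Ri} is the least $n\ge1$ for which $U_n(A)$ is dense in $A^n$. By $E_n(A)$ we denote the group generated by the elementary $n\times n$ matrices.

\begin{Cor}\label{cor}
Let $A$ be as in Theorem \ref{main} and $r:=\rk(A)$.
\begin{itemize}
\item[(1)] If $A$ separates the points of $X$, then $r=\dim X$. Hence \eqref{stein} holds for every holomorphically separable space, in particular, for every nonempty open subset of a Stein space.
\item[(2)] ${\rm tsr}(A)=r+1$, and so $\sr(A)=\lceil {\rm tsr}(A)/2\rceil$.
\item[(3)] $E_n(A)$ acts transitively on $U_n(A)$ for $n\ge\lfloor r/2\rfloor+2$. If $r\le1$, then for all $n\geq 2$ every matrix in $SL_n(A)$ is a product of four unipotent triangular matrices.
\end{itemize}
\end{Cor}

\section{Auxiliary Results}

\subsection{}\label{s:hull}
We write $\hull(E)$ for the polynomial hull of a compact set $E\subset\Co^N$. The empty set counts as polynomially convex. The following facts are standard.

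(a) Every plurisubharmonic function on $\Co^N$ has the same maximum on $\hull(E)$ as on $E$ \cite[Th.\,4.3.4]{Ho}. In particular, the sets $\{\rho\le t\}$ are polynomially convex if $\rho$ is a continuous plurisubharmonic exhaustion function on $\Co^N$.

(b) If $U$ is a neighbourhood of a polynomially convex compact set $B$, then $B\subset\{\rho<0\}$ and $\{\rho\le0\}\subset U$ for some function $\rho=\sum_l|q_l|^2+\delta|z|^2-1$, where the $q_l$ are finitely many holomorphic polynomials and $\delta>0$.

(c) A pluripolar subset of $\Co^N$ lies in $\{u=-\infty\}$ for some plurisubharmonic function $u\not\equiv-\infty$ on $\Co^N$ \cite{J}. Countable unions of pluripolar sets are pluripolar, and pluripolar sets have Lebesgue measure zero.

\begin{Lm}\label{polar}
Let $E\subset\Co^N$ be an $r$-polar compact set.
\begin{itemize}
\item[(1)] If $B$ is a polynomially convex compact set, then $E\cup(\hull(E\cup B)\setminus B)$ is $r$-polar. In particular, $\hull(E)$ is $r$-polar.
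\item[(2)] The set $E+\Co v$ is $(r+1)$-polar for every $v\in\Co^N$.
\item[(3)] If $r<N$, then $E$ has measure zero.
\end{itemize}
\end{Lm}

\begin{proof}
(1) Let $\pi:\Co^N\to\Co^{r+1}$ be linear. Choose a plurisubharmonic $u\not\equiv-\infty$ on $\Co^{r+1}$ with $u=-\infty$ on $\pi(E)$ and $u\le0$ on $\pi(B)$. Given $z\in\hull(E\cup B)\setminus B$, take a polynomial $q$ with $|q|\le 1$ on $B$ and $|q(z)|>1$. For each $\delta>0$ the function $\log|q|+\delta\, u\circ\pi$ is nonpositive on $E\cup B$, hence at $z$. Letting $\delta\to0$, we get $u(\pi(z))=-\infty$.

(2) Let $\pi:\Co^N\to\Co^{r+2}$ be linear. Choose a linear surjection $\sigma:\Co^{r+2}\to\Co^{r+1}$ with $\sigma\pi(v)=0$. Then $\pi(E+\Co v)$ lies in the pluripolar set $\sigma^{-1}(\sigma\pi(E))$.

(3) For a linear surjection $\pi:\Co^N\to\Co^{r+1}$ the set $\pi^{-1}(\pi(E))$ is pluripolar.
\end{proof}

\subsection{}
For a locally compact set $W\subset\Co^N$ let $H^k_c(W)$ be its sheaf cohomology with compact supports and with coefficients in a fixed abelian group $G$. We use the following properties, see \cite[Ch.\,II]{Bre}. One has $H^k_c(W)=0$ for $k>2N$. For a compact pair, $H^k_c(Y\setminus L)$ is the \v Cech group $H^k(Y,L)$, and homotopic maps of compact pairs induce the same homomorphism. If $W$ is a directed union of open subsets $W_\nu$, then $H^k_c(W)=\varinjlim H^k_c(W_\nu)$. For a relatively closed $P\subset W$ there is an exact sequence
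\begin{equation}\label{les}
\cdots\to H^k_c(W\setminus P)\to H^k_c(W)\to H^k_c(P)\to H^{k+1}_c(W\setminus P)\to\cdots,
\end{equation}
and restriction to closed subsets commutes with extension by zero from open subsets.

\begin{Lm}\label{classical}
Let $Y,B_1,\dots,B_m\subset\Co^N$, $N\ge1$, $m\ge0$, be polynomially convex compact sets. Then $H^k_c(Y\setminus\bigcup_i B_i)=0$ for $k\ge N+m$.
\end{Lm}

\begin{proof}
The case $m=0$ is classical: $H^{k+1}(\Co^N,Y)=0$ for $k\ge N$, see \cite{AN} and, for arbitrary coefficients, \cite[Prop.\,2.2]{Be}. The general case follows by induction on $m$ from the exact sequence
\[
H^{k-1}_c\Bigl((Y\cap B_m)\setminus\bigcup_{i<m}B_i\Bigr)\to H^k_c\Bigl(Y\setminus\bigcup_{i\le m}B_i\Bigr)\to H^k_c\Bigl(Y\setminus\bigcup_{i<m}B_i\Bigr).\qedhere
\]
\end{proof}

The space $\Co^n\setminus\{0\}$ is a simple, $(2n-2)$-connected absolute neighbourhood retract. Therefore obstruction theory for compact pairs of finite dimension, see \cite[p.\,348]{Hu}, gives

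\begin{Lm}\label{obstruction}
Let $L\subset Y\subset\Co^N$ be compact sets such that $H^k(Y,L;G)=0$ for all $k\ge2n$ and all abelian groups $G$. Then every continuous map $L\to\Co^n\setminus\{0\}$ extends to a continuous map $Y\to\Co^n\setminus\{0\}$.
\end{Lm}

\subsection{}
Let $\rho=(\rho_1,\dots,\rho_m)$ be a tuple of smooth real functions on $\Co^N=\mathbb R^{2N}$. We set $\min\rho:=\min_i\rho_i$ and $I(z):=\{i:\rho_i(z)=\min\rho(z)\}$. We call $\rho$ {\em regular} at $z$ if there is a vector $v$ with $d\rho_i(z)v<0$ for all $i\in I(z)$. Equivalently, $0$ does not belong to the convex hull $D(z)$ of the gradients $\nabla\rho_i(z)$, $i\in I(z)$.

\begin{Lm}\label{generic}
Let $\rho_1,\dots,\rho_m$ be real polynomials and $Y\subset\mathbb R^{2N}$ a set of measure zero. There are arbitrarily small $a,b\in\mathbb R^{2N}$ such that the tuple of functions $\tilde\rho_i(z):=\rho_i(z-b)-a\cdot(z-b)$ is regular at every point of $Y$.
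\end{Lm}

\begin{proof}
We use elementary properties of semialgebraic sets, see \cite{BCR}. Partition $\mathbb R^{2N}$ into finitely many smooth semialgebraic submanifolds $\Sigma$ on each of which $I(z)$ is constant. For $z\in\Sigma$ and $i,i'\in I(z)$ the function $\rho_i-\rho_{i'}$ vanishes on $\Sigma$, so its gradient at $z$ is orthogonal to $\Sigma$. Hence $\dim D(z)\le 2N-\dim\Sigma$. Consequently, the semialgebraic set $\{(z,a):a\in D(z)\}$ has dimension at most $2N$. It follows that $F_a:=\{z:a\in D(z)\}$ is finite for all $a$ outside a set of dimension less than $2N$. Fix a small $a$ of this kind. The tuple $\tilde\rho$ is regular off $F_a+b$. This set misses $Y$ unless $b$ lies in $Y-F_a$, which has measure zero.
\end{proof}

\subsection{}\label{s:frechet}
Let $A$ be a Fr\'echet algebra with defining submultiplicative seminorms $p_1\le p_2\le\cdots$. Let $A_j$ be the completion of $A/\ker p_j$ and $M_j$ its maximal ideal space. Then $M_1\subset M_2\subset\cdots$ are compact sets with union $M(A)$, and $|a|\le p_j(a)$ on $M_j$. We also put $p_0:=0$ and $M_0:=\emptyset$. Three known results will be used.

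(a) {\em Arens' theorem} \cite{Ar}. A tuple $a\in A^n$ is unimodular if and only if $0\notin a(M(A))$.

(b) {\em Continuity of the functional calculus}, see \cite[Ch.\,III]{Ga}. If $x\in A^N$ and $W$ is a bounded open neighbourhood of $\hull(x(M_j))$, then there is a constant $C$ such that $p_j(q(x))\le C\sup_W|q|$ for all polynomials $q$.

(c) {\em The Oka principle} for the homogeneous manifold $\Co^n\setminus\{0\}$, see \cite[Th.\,5.4.4]{F}. Let $\Omega$ be a Stein manifold, $Z\subset\Omega$ a closed complex submanifold and $K\subset\Omega$ a compact $\mathcal O(\Omega)$-convex set. If a continuous map $\Omega\to\Co^n\setminus\{0\}$ is holomorphic near $K\cup Z$, then it can be approximated uniformly on $K$ by holomorphic maps $\Omega\to\Co^n\setminus\{0\}$ which agree with it on $Z$.

\subsection{}
Let $X$ be a complex space. Cover it by countably many open sets $V$, each embedded as a closed subspace in a polydisc $\Delta$. Each $\Gamma(V,\mathcal O_X)$ has the quotient topology of $\mathcal O(\Delta)$, and $\Gamma(X,\mathcal O_X)$ is a closed subalgebra of the product of these algebras. The resulting topology does not depend on the choices made \cite[Ch.\,V]{GR}. Thus closed unital subalgebras of $\Gamma(X,\mathcal O_X)$ are Fr\'echet algebras.

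\begin{Lm}\label{character}
Let $A\subset\Gamma(X,\mathcal O_X)$ be a closed unital subalgebra and $\chi\in M(A)$. There is a compact set $K\subset X$ such that $|\chi(f)|\le\max_K|\hat f|$ for all $f\in A$.
\end{Lm}

\begin{proof}
By continuity of $\chi$ there is a relatively compact open set $U\subset X$ such that $\chi(f_\nu)\to0$ whenever $f_\nu\in A$ and $f_\nu|_U\to0$ in $\Gamma(U,\mathcal O_X)$. Let $K$ be the closure of $U$, and suppose that $|\hat f|<1$ on $K$. Near each point of $U$ the section $f$ is induced by a holomorphic function of modulus less than $1$ on an ambient polydisc. Hence the powers $f^\nu|_U$ tend to $0$, and so $|\chi(f)|<1$. The lemma follows by scaling.
\end{proof}

\begin{Lm}\label{dichotomy}
Let $F:X\to\Co^k$, $k\ge1$, be holomorphic. Then either $F(X)$ is pluripolar, or there are an open ball $\mathbb B\subset\Co^k$ and a holomorphic map $\varphi:\mathbb B\to X$ with $F\circ\varphi={\rm id}$. In the second case $k\le\dim X$.
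\end{Lm}

\begin{proof}
The reduction of $X$ is a countable union of connected locally closed complex submanifolds on each of which $F$ has constant rank. To see this, work in a finite-dimensional open subset, remove the singular locus, remove from each remaining component the analytic set where the rank of $F$ is not maximal, and use induction on the dimension. If one of these ranks equals $k$, then $k\le \dim X$ and the implicit function theorem gives $\varphi$. Otherwise, by the rank theorem, $F(X)$ is a countable union of locally closed complex submanifolds of positive codimension, and so is pluripolar.
\end{proof}

\section{Proof of Theorem \ref{main}}

Here we deduce the result from Theorem \ref{frechet}, which is proved in the next two sections. Let $r:=\rk(A)$.

We start with the upper bound, for which we may assume that $r<\infty$. Let $a\in A^{r+1}$. The set $\hat a(X)$ has no interior points, so it is pluripolar by Lemma \ref{dichotomy}. Exhaust $X$ by compact sets $K_\nu$. Lemma \ref{character}, applied to polynomials in $a$, yields
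\begin{equation}\label{spectrum}
a(M(A))\subset\bigcup_\nu\hull(\hat a(K_\nu)).
\end{equation}
The right-hand side is pluripolar by \ref{s:hull}(a),(c). Theorem \ref{frechet} with $\mathcal D=A$ now gives $\sr(A)\le\lfloor r/2\rfloor+1$.

For the lower bound we exhibit an irreducible tuple in $U_{n+1}(A)$ for every $n\ge1$ with $2n\le r$. By Lemma \ref{dichotomy} there are $x,y\in A^n$ and a holomorphic map $\varphi$ from a ball in $\Co^{2n}$ to $X$ such that $(\hat x,\hat y)\circ\varphi={\rm id}$. After translating and rescaling $(x,y)$, we may assume that the ball has centre $0$ and radius $2$. The tuple $(x,\,1-\langle x,y\rangle)$ is unimodular. Suppose that $x+t(1-\langle x,y\rangle)\in U_n(A)$ for some $t\in A^n$. Then
\[
z\mapsto z+(1-|z|^2)\,\hat t(\varphi(z,\bar z))
\]
maps the closed unit ball of $\Co^n$ continuously to $\Co^n\setminus\{0\}$ and is the identity on the unit sphere. This contradicts Brouwer's theorem. Hence $\sr(A)\ge\lfloor r/2\rfloor+1$, also when $r=\infty$. \qed

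\section{Proof of Theorem \ref{frechet}}

In this section we use Theorem \ref{vanish}. We put $n:=\lfloor r/2\rfloor+1$, so that $2n>r$, and keep the notation of \ref{s:frechet}. The reduction of a tuple will be constructed over the sets $M_j$ one after another.

\begin{Proposition}\label{step}
Let $(f,g)\in U_{n+1}(A)$, $j\ge0$ and $\varepsilon>0$. If $f$ has no zeros on $M_j$, then there is $t\in A^n$ such that $\max_ip_j(t_i)<\varepsilon$ and $f+tg$ has no zeros on $M_{j+1}$.
\end{Proposition}

\begin{proof}
First, we transfer the problem to a Euclidean space. Write $\langle b,f\rangle+b_0g=1$. If $j\geq 1$, then $f$ is unimodular over the Banach algebra $A_j$, in which the image of $A$ is dense. Hence there is $c_0\in A^n$ with $|1-\langle c_0,f\rangle|\le\frac12$ on $M_j$. (For $j=0$ take $c_0=0$.) The element $(1-\langle c_0,f\rangle)^\nu b_0g$ is congruent to $1$ modulo $f_1,\dots,f_n$. Taking $\nu$ large, we obtain $c\in A^n$ and $d\in A$ such that
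\begin{equation}\label{rel1}
1-\langle c,f\rangle=dg\qquad\text{and}\qquad|1-\langle c,f\rangle|\le\tfrac12\ \text{ on }M_j.
\end{equation}
By density we can choose $c'\in\mathcal D^n$, and then $f'\in\mathcal D^n$, so that
\begin{equation}\label{rel2}
|\langle c-c',f\rangle|\le\tfrac18\qquad\text{and}\qquad|\langle c',f-f'\rangle|\le\tfrac18\qquad\text{on }M_{j+1}.
\end{equation}
Let $x:=(c',f',c,f,d,g)\in A^N$, $N=4n+2$, and let $(\zeta',w',\zeta,w,\delta,\gamma)$ be the corresponding coordinates on $\Co^N$. We set
\[
Y:=\hull(x(M_{j+1})),\quad L:=\hull(x(M_j)),\quad Z:=\{\gamma=0\},\quad S:=L\cup(Y\cap Z).
\]
Polynomial identities and upper bounds for moduli of polynomials pass to hulls. So \eqref{rel1} gives $|1-\langle\zeta,w\rangle|\le\frac12$ on $S$, and then \eqref{rel2} gives
\begin{equation}\label{segment}
|1-\langle\zeta',(1-s)w'+sw\rangle|\le\tfrac34\quad\text{on }S,\qquad 0\le s\le1 .
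\end{equation}
In particular, $w'|_S$ and $w|_S$ are homotopic maps to $\Co^n\setminus\{0\}$.

Next, we extend $w|_S$ to a continuous map $h_0:Y\to\Co^n\setminus\{0\}$. Consider the polynomially convex sets
\[
Y':=\hull\bigl((c',f')(M_{j+1})\bigr)\subset\Co^{2n},\qquad L':=Y'\cap\{|1-\langle\zeta',w'\rangle|\le\tfrac34\}.
\]
Linear combinations of the components of $(c',f')$ belong to $\mathcal D$. Thus $(c',f')(M_{j+1})$ is $r$-polar by hypothesis, and so is $Y'$ by Lemma \ref{polar}(1). Since $2n>r$, Theorem \ref{vanish} and Lemma \ref{obstruction} show that $w':L'\to\Co^n\setminus\{0\}$ extends to $Y'$ without zeros. The projection $(\zeta',w')$ maps $Y$ into $Y'$ and, by \eqref{segment}, maps $S$ into $L'$. Hence $w'|_S$ extends to $Y$ without zeros. By Borsuk's homotopy extension theorem the same is true of $w|_S$, which gives $h_0$.

Finally, we replace $h_0$ by a polynomial map. By Tietze's theorem there is a continuous map $\phi_0:\Co^N\to\Co^n$ equal to $h_0-w$ on $Y$ and to $0$ on $Z$. Fix $0<\theta<\min_Y|h_0|$ and put $\phi:=\phi_0\cdot(1-\theta/|\phi_0|)$ where $|\phi_0|\geq\theta$, and $\phi:=0$ elsewhere. Then $\phi$ is continuous, vanishes near $L\cup Z$, and satisfies $|\phi-\phi_0|\le\theta$. So $w+\phi$ has no zeros on $Y$, and hence on some Stein open neighbourhood $\Omega$ of $Y$.

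Choose polynomially convex compact neighbourhoods $Y_1\subset\Omega$ of $Y$ and $K\subset Y_1$ of $L$ such that $\phi=0$ near $K$. Choose also an open neighbourhood $W$ of $L$ and $\lambda>0$ such that the $2\lambda$-neighbourhood of $W$ lies in the interior of $K$. (If $j=0$, take $K=W=\emptyset$.)

Let $\eta>0$. By \ref{s:frechet}(c) there is a holomorphic map $h:\Omega\to\Co^n\setminus\{0\}$ with $h=w$ on $\Omega\cap Z$ and $|h-w|<\eta$ on $K$. The map $\tau:=(h-w)/\gamma$ is holomorphic on $\Omega$. We have $|\tau|\le2\eta/\lambda$ on $W$. Indeed, this is clear at points where $|\gamma|\ge\lambda/2$. At the other points it follows from the maximum principle on the disc of radius $\lambda$ in the $\gamma$-direction. By the Oka--Weil theorem on $Y_1$, there is a polynomial map $q$ such that $w+\gamma q$ has no zeros on $Y$ and $|q|\le3\eta/\lambda$ on $W$.

Put $t:=q(x)$. Then $f+tg$ has no zeros on $M_{j+1}$. Since $W$ and $\lambda$ do not depend on $\eta$, \ref{s:frechet}(b) gives $\max_ip_j(t_i)<\varepsilon$ when $\eta$ is small enough.
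\end{proof}

Now let $(f,g)\in U_{n+1}(A)$ be arbitrary, and put $f^{(0)}:=f$. Applying Proposition \ref{step} to the unimodular tuples $(f^{(j)},g)$ for $j=0,1,\dots$, we obtain tuples $f^{(j+1)}=f^{(j)}+t^{(j)}g$ without zeros on $M_{j+1}$. With $\mu_j:=\min_{M_j}|f^{(j)}|>0$, we can arrange that for $j\ge1$
\[
\max_ip_j(t_i^{(j)})\le2^{-j}\qquad\text{and}\qquad\max_{M_j}|t^{(j)}g|\le2^{-j-1}\min(\mu_1,\dots,\mu_j).
\]
The series $t:=\sum_jt^{(j)}$ converges in $A^n$, and $|f+tg-f^{(j)}|\le\mu_j/2$ on $M_j$ for every $j\ge1$. Thus $f+tg$ has no zeros on $M(A)$, and it is unimodular by \ref{s:frechet}(a). Therefore $\sr(A)\le n$. \qed

\section{Proof of Theorem \ref{vanish}}

We fix $N\geq 1$ and the coefficient group. For the induction we need a statement in which several polynomially convex sets are removed.\smallskip

\noindent $({\rm V}_k)$ {\em Let $r\ge0$ and $m\ge1$ satisfy $r+m\le k$. If $Y,B_1,\dots,B_m\subset\Co^N$ are polynomially convex compact sets, $Y$ is $r$-polar and $B:=\bigcup_iB_i$, then $H^k_c(Y\setminus B)=0$.}\smallskip

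Theorem \ref{vanish} is the case $m=1$. Statement $({\rm V}_k)$ is trivially true for $k>2N$. We argue by descending induction on $k$. For the rest of the section we assume $({\rm V}_{k+1})$, for all admissible $r$ and $m$, and fix $r$ and $m$ with $r+m\le k$.

The first lemma says that cohomology classes extend to sets of one more ``dimension''.

\begin{Lm}\label{lefschetz}
Let $Y$ and $B$ be as in $({\rm V}_k)$, and let $Y^+\supset Y$ be an $(r+1)$-polar polynomially convex compact set. Then the restriction map $H^k_c(Y^+\setminus B)\to H^k_c(Y\setminus B)$ is surjective.
\end{Lm}

\begin{proof}
Let $\alpha\in H^k_c(Y\setminus B)$. The set $B_1$ has a basis of polynomially convex compact neighbourhoods. Hence for one of them, $B_1'$, the class $\alpha$ is the extension by zero of a class $\alpha'\in H^k_c(Y\setminus B')$, where $B':=B_1'\cup B_2\cup\dots\cup B_m$. Put
\[
T:=\hull\bigl(Y\cup(Y^+\cap B_1)\bigr),\qquad Y':=\hull\bigl(Y\cup(T\setminus{\rm int}\,B_1')\bigr).
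\]
Then $Y\subset Y'\subset T\subset Y^+$ and $Y'\setminus B'=T\setminus B'$. The compact set $T\setminus{\rm int}\,B_1'$ lies in $\hull(Y\cup B_1)\setminus B_1$. So $Y'$ is $r$-polar by Lemma \ref{polar}(1).

Apply $({\rm V}_{k+1})$ to the $r$-polar set $Y'$ and the $m+1$ sets $Y,B_1',B_2,\dots,B_m$. We get
\[
H^{k+1}_c\bigl(Y'\setminus(Y\cup B')\bigr)=0.
\]
By \eqref{les}, $\alpha'$ is the restriction of a class in $H^k_c(Y'\setminus B')=H^k_c(T\setminus B')$. Extending that class by zero, we obtain $\beta\in H^k_c(T\setminus B)$ whose restriction to $Y\setminus B$ is $\alpha$.

Now $Y^+\cap B_1\subset T$, so that
\[
Y^+\setminus(T\cup B)=Y^+\setminus(T\cup B_2\cup\dots\cup B_m).
\]
On the right only $m$ polynomially convex sets are removed from the $(r+1)$-polar set $Y^+$. Therefore $({\rm V}_{k+1})$ applies again, and $H_c^{k+1}$ of this set vanishes. By \eqref{les}, $\beta$ is the restriction of a class in $H^k_c(Y^+\setminus B)$.
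\end{proof}

This settles the case in which $Y$ can be moved into $B$ by a translation.

\begin{Lm}\label{translation}
Let $Y$ and $B$ be as in $({\rm V}_k)$. Suppose that for some $v\in\Co^N$
\[
Y+v\subset B\qquad\text{and}\qquad(Y\cap B)+sv\subset B\quad\text{for all }s\in[0,1].
\]
Then $H^k_c(Y\setminus B)=0$.
\end{Lm}

\begin{proof}
The set $Y^+:=\hull(Y+[0,1]v)$ is $(r+1)$-polar by Lemma \ref{polar}. The maps $z\mapsto z+sv$ form a homotopy of maps of pairs $(Y,Y\cap B)\to(Y^+,Y^+\cap B)$, joining the inclusion to a map with image in $Y^+\cap B$. Hence the restriction $H^k(Y^+,Y^+\cap B)\to H^k(Y,Y\cap B)$ is zero. By Lemma \ref{lefschetz} it is also surjective.
\end{proof}

We pass to the general case by cutting $Y\setminus B$ into small pieces.

\begin{Proposition}\label{bumps}
Let $Y$ be an $r$-polar polynomially convex compact set. Let $\rho=(\rho_1,\dots,\rho_m)$ be a tuple of smooth strictly plurisubharmonic exhaustion functions on $\Co^N$ which is regular at every point of $Y$. Put $W_t:=Y\cap\{\min\rho>t\}$. Then $H^k_c(W_t)=0$ for all $t\in\mathbb R$.
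\end{Proposition}

\begin{proof}
For each $y\in Y$ there are a closed ball $\Delta$ centred at $y$, a vector $v$ and $\kappa>0$ with the following property: if $\sigma=(\sigma_1,\dots,\sigma_m)$ satisfies $\|\sigma_i-\rho_i\|_{C^1(\Co^N)}\le\kappa$ for all $i$, then
\begin{equation}\label{descent}
\min\sigma(z+sv)\le\min\sigma(z)-\kappa s,\qquad z\in\Delta,\ s\in[0,1].
\end{equation}
Indeed, take $v$ with $d\rho_i(y)v<0$ for $i\in I(y)$. If $\sigma$ is close enough to $\rho$, then on a fixed ball around $y$ the minimum of the $\sigma_i$ is attained only for indices $i\in I(y)$, and for these indices $d\sigma_i(z)v$ is bounded above by a fixed negative number. It remains to take $\Delta$ smaller than this ball, to shorten $v$ and to decrease $\kappa$.

Cover $Y$ by the interiors of finitely many such balls $\Delta_1,\dots,\Delta_q$, with vectors $v_1,\dots,v_q$ and a common constant $\kappa$. Choose smooth functions $\chi_l\ge0$ supported in $\Delta_l$ with $\sum_l\chi_l=1$ on $Y$. Fix $\varepsilon\in(0,\kappa]$ so small that each function $\rho_i-\varepsilon(\chi_1+\dots+\chi_l)$ is plurisubharmonic and within $\kappa$ of $\rho_i$ in the $C^1$ norm. We claim that the map
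\begin{equation}\label{onto}
H^k_c(W_{t+\varepsilon})\to H^k_c(W_t)\quad\text{is surjective for every }t.
\end{equation}
Since $W_t$ is empty for large $t$, this proves the proposition.

Start from $\sigma=\rho$ and perform $qm$ moves: for $l=1,\dots,q$ in turn, and for each $i=1,\dots,m$, replace $\sigma_i$ by $\sigma_i-\varepsilon\chi_l$. The set $W:=Y\cap\{\min\sigma>t\}$ shrinks during this process from $W_t$ to $W_{t+\varepsilon}$.

Consider a single move, with indices $l$ and $i$, and let $\sigma$ be the tuple just before it. The compact sets $B_\nu:=\{\sigma_\nu\le t\}$, $1\le\nu\le m$, are polynomially convex, and their union is $B=\{\min\sigma\le t\}$. The move deletes from $W=Y\setminus B$ the relatively closed set $P:=W\cap\{\sigma_i-\varepsilon\chi_l\le t\}$. As $\chi_l>0$ on $P$, we have
\[
P=Y_*\setminus B,\qquad\text{where}\quad Y_*:=Y\cap\Delta_l\cap\{\sigma_i-\varepsilon\chi_l\le t\}.
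\]
The set $Y_*$ is polynomially convex and $r$-polar, and $\min\sigma\le t+\varepsilon\le t+\kappa$ on it. By \eqref{descent}, $Y_*+v_l\subset B$ and $(Y_*\cap B)+sv_l\subset B$ for $s\in[0,1]$. So $H^k_c(P)=0$ by Lemma \ref{translation}, and $H^k_c(W\setminus P)\to H^k_c(W)$ is surjective by \eqref{les}. Composing these surjections over all moves, we obtain \eqref{onto}.
\end{proof}

We can now prove $({\rm V}_k)$. If $r\ge N$, it follows from Lemma \ref{classical}. Let $r<N$, so that $Y$ has measure zero by Lemma \ref{polar}(3). Given open neighbourhoods $U_i$ of the $B_i$, choose real polynomials $\rho_i$ as in \ref{s:hull}(b), with
\[
B_i\subset\{\rho_i<0\},\qquad\{\rho_i\le0\}\subset U_i .
\]
Since $\rho_i\ge\delta_i|z|^2-1$ with $\delta_i>0$, these inclusions persist under the small perturbations of Lemma \ref{generic}. The perturbed functions are still strictly plurisubharmonic exhaustions. Thus we may assume that $\rho$ is regular on $Y$, and then $H^k_c(Y\cap\{\min\rho>0\})=0$ by Proposition \ref{bumps}. As the $U_i$ vary, the open subsets $Y\cap\{\min\rho>0\}$ form a directed family with union $Y\setminus B$. Passing to the direct limit, we get $H^k_c(Y\setminus B)=0$.

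This completes the induction and the proof of Theorem \ref{vanish}. \qed

\section{Proof of Corollary \ref{cor}}

(1) By Lemma \ref{dichotomy}, $r\le\dim X$. Conversely, let $\Sigma$ be a connected component of the regular part of the reduction of $X$. Let $k$ be the largest rank attained on $\Sigma$ by the differential of a map with components in $A$, and suppose that it is attained by $\hat a$, $a\in A^k$, at $x\in\Sigma$. By maximality of $k$, every $\hat f$ with $f\in A$ is locally constant on the fibres of $\hat a$ near $x$. Since $A$ separates points, these fibres have dimension $0$, that is, $k=\dim\Sigma$. As $\hat a$ is open near $x$, we get $r\ge\dim\Sigma$. Hence $r=\dim X$.\smallskip

(2) Let $r<\infty$ and $a\in A^{r+1}$. By \eqref{spectrum} there are arbitrarily small $\lambda\in\Co^{r+1}\setminus a(M(A))$, and for these $a-\lambda$ is unimodular by \ref{s:frechet}(a). Thus ${\rm tsr}(A)\le r+1$. On the other hand, if $1\le k\le r$, then Lemma \ref{dichotomy} provides $a\in A^k$ and a map $\varphi$ with $\hat a\circ\varphi={\rm id}$ on a ball centred at $0$. By Brouwer's theorem, $\hat b\circ\varphi$ has a zero for every $b\in A^k$ close enough to $a$. So $U_k(A)$ is not dense in $A^k$.\smallskip

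(3) For any commutative ring $A$ the group $E_n(A)$ is transitive on $U_n(A)$ when $n>\sr(A)$, see \cite{Ba}, \cite{V}. If $\sr(A)=1$, it follows that $SL_n(A)=E_n(A)$ for all $n$, and four unipotent triangular factors suffice by \cite[Lm.\,9]{DV}. It remains to apply Theorem \ref{main}. \qed

\end{document}
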